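\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage,hyperref}
\usepackage{enumitem}

\renewcommand\S{\mathcal S}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\e{\varepsilon}
\newcommand\tl{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Permutations that powerfully avoid $23\cdots m1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A permutation powerfully avoids a pattern if all of its powers avoid that pattern. We prove that every cycle of a permutation that powerfully avoids $23\cdots m1$ has length at most $27(m-2)^3$, and that the exponent 3 is best possible. This settles the remaining case of a question of Burcroff and Defant, who asked which patterns are powerfully avoided by permutations of every order.
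\end{abstract}

\section{Introduction}\label{sec:intro}

In \cite{BS2019}, B\'ona and Smith began the study of permutations $\pi$ for which $\pi$ and $\pi^2$ avoid the same pattern, a property they call strong avoidance. One of their results is that a permutation strongly avoiding $12\cdots k$ has size at most $(k-1)^3$. Burcroff and Defant \cite{BD2020} showed that this size is attained. They also defined \emph{powerful avoidance}, in which every power of $\pi$ must avoid the pattern, and they asked how this condition restricts the order of $\pi$ in the symmetric group.

\begin{question}[{\cite[Section 1]{BD2020}}]\label{ques:BD}
Given a pattern $\tau$, are there permutations of every order that powerfully avoid $\tau$? More precisely, what is the set $\Xi(\tau)$ of orders of the permutations that powerfully avoid $\tau$?
\end{question}

For $m\geq 2$, they prove in \cite[Theorem 1.5]{BD2020} that $\Xi(12\cdots m)$ is the set of orders of elements of $\S_{m-1}$, and that $\Xi(\tau)$ contains every positive integer for all $\tau\in\S_m$ other than $12\cdots m$,
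\[
\tau_m:=23\cdots m1,\qquad\text{and}\qquad \tau_m^{-1}=m12\cdots(m-1).
\]
They also find that $\Xi(231)=\Xi(312)=\{1,2\}$. Their theorem leaves open the patterns $\tau_m$ and $\tau_m^{-1}$ for every $m\geq 4$. Later work on powers of pattern-avoiding permutations, such as \cite{AG2024,P2023}, has been mainly enumerative, and to our knowledge it has not been decided whether even $\Xi(2341)$ is finite.

In this paper, we treat these patterns by studying one cycle at a time. Let $\ell_m$ be the supremum of the lengths of the cycles that occur in permutations powerfully avoiding $\tau_m$. We show that $\ell_m$ is finite and find its rate of growth.

\begin{theorem}\label{thm:main}
For all $m\geq 3$ we have $\ell_m\leq 27(m-2)^3$. Moreover,
\[
\ell_m=m^{3-o(1)}\qquad\text{as } m\to\infty .
\]
\end{theorem}

As a corollary, we answer the first part of Question~\ref{ques:BD} for all patterns: $\Xi(\tau)$ is finite for $12\cdots m$, $\tau_m$, and $\tau_m^{-1}$, and for no other pattern. For the second part, we show that $\Xi(\tau_m)$ is the set of divisors of a single integer, whose largest prime power divisor is $m^{3-o(1)}$. We do not determine this integer exactly.

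The upper bound is proved in Section~\ref{sec:upper} by applying a lemma of Beame and Huynh-Ngoc \cite{BH2008} to three random powers of the permutation. The lower bound takes more work, since the standard estimate for a random cycle only gives lengths of order $m^2$. What we need is a large supply of linear orders on $N$ points, no two of which share a long subsequence even after a translation. Beame, Blais, and Huynh-Ngoc \cite{BBH2009} constructed orders without long common subsequences from planes in three dimensions, and Bukh and Zhou \cite{BZ2016} refined this to obtain about $N^{1/3}$ orders with common subsequences of length $O(N^{1/3})$. Our application requires an arbitrary power of $N$ many orders. We obtain them in Section~\ref{sec:orders} by replacing the planes of \cite{BBH2009} with random curved surfaces. We assemble these orders into a long cycle in Section~\ref{sec:lower} and return to $\Xi(\tau_m)$ in Section~\ref{sec:xi}.

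\subsection{Definitions and notation}

We write $\S_n$ for the group of permutations of $[n]=\{1,\ldots,n\}$. A permutation $\pi$ \emph{avoids} $\tau$ if no subsequence of $\pi(1)\pi(2)\cdots\pi(n)$ has the same relative order as $\tau$. These notions make sense for a permutation of any finite linearly ordered set, once its elements are numbered in increasing order. Since $\pi^{-1}$ is a power of $\pi$, a permutation powerfully avoids $\tau_m$ exactly when it powerfully avoids $\tau_m^{-1}$. We therefore only consider $\tau_m$.

An occurrence of $\tau_m$ is an increasing subsequence of length $m-1$ followed by an entry smaller than all of its terms. We will use the following consequence several times.

\begin{remark}\label{rem:blocks}
Suppose that $[n]$ is partitioned into intervals, each of which $\sigma$ maps to itself. Then any occurrence of $\tau_m$ in $\sigma$ lies within one of these intervals.
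\end{remark}

\begin{example}\label{ex:four}
List the elements of $\Z/4\Z$ in the order $0,2,1,3$. The map $x\mapsto x+1$ then becomes the $4$-cycle $3421$, whose square is $2143$ and whose cube is $4312$. Thus $4\in\Xi(2341)$. The even residues and the odd residues form two intervals, and the square preserves each of them.
\end{example}

Let $I_N=\{0,1,\ldots,N-1\}$, and let $\prec$ and $\prec'$ be linear orders on $I_N$. A \emph{chain with shift $t\in\Z$} is a sequence $x_1,\ldots,x_k$ such that all $x_i$ and $x_i+t$ lie in $I_N$ and
\[
x_1\prec\cdots\prec x_k\qquad\text{and}\qquad x_1+t\prec'\cdots\prec' x_k+t .
\]
We denote by $L(\prec,\prec')$ the greatest length of a chain with any shift. The same terminology is used for orders on a finite subset of $\R^3$, where the shift is a vector. When we speak of two members of a list, we mean members in different positions.

\section{An upper bound on $\ell_m$}\label{sec:upper}

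In this section, we bound the orbits of any group of $\tau_m$-avoiding permutations. We begin with the entries that cross a given threshold.

\begin{lemma}\label{lem:cross}
Suppose $\sigma\in\S_n$ avoids $\tau_m$, and let $s\in[n]$. Then the entries larger than $s$ among $\sigma(1),\ldots,\sigma(s)$ contain no increasing subsequence of length $m-1$.
\end{lemma}

\begin{proof}
If one of the first $s$ entries exceeds $s$, then $\sigma(j)\leq s$ for some $j>s$. An increasing subsequence of the stated kind, followed by $\sigma(j)$, would be an occurrence of $\tau_m$.
\end{proof}

The next lemma is due to Beame and Huynh-Ngoc. We include its short proof, which can also be found in \cite{BBH2009}.

\begin{lemma}[{\cite[Lemma 5.9]{BH2008}}]\label{lem:BH}
Suppose a set $S$ has three linear orders, no two of which have a common increasing sequence of length greater than $k$. Then $|S|\leq k^3$.
\end{lemma}

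\begin{proof}
For each $x\in S$ and each of the three pairs of orders, record the greatest length of a common increasing sequence that ends at $x$. Any two distinct elements are ordered in the same way by some pair of orders, so they receive different triples in $[k]^3$.
\end{proof}

\begin{theorem}\label{thm:upper}
Let $m\geq3$, and let $H$ be a subgroup of a symmetric group such that every element of $H$ avoids $\tau_m$. Then every orbit of $H$ has at most $27(m-2)^3$ elements.
\end{theorem}

\begin{proof}
The restriction of an element of $H$ to an orbit is a pattern of that element, so it avoids $\tau_m$. We may therefore assume that $H$ acts transitively on $[n]$, and also that $n\geq4$.

Split $[n]$ into three intervals $A_1<A_2<A_3$ whose sizes $n_1,n_2,n_3$ differ by at most one. Choose $\sigma_1,\sigma_2,\sigma_3\in H$ independently and uniformly, and let
\[
S=\{x\in[n]:\sigma_i(x)\in A_i\text{ for }i=1,2,3\}.
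\]
By transitivity, each $\sigma_i(x)$ is uniform on $[n]$, so the expected size of $S$ is $n_1n_2n_3/n^2$. Checking the three residues of $n$ modulo 3 gives
\[
27n_1n_2n_3\geq n^3-3n-2>n^2(n-1).
\]
We can thus fix a choice with $|S|>(n-1)/27$.

The $i$-th order on $S$ will be the one given by the values of $\sigma_i$. Suppose $i<j$ and $x_1,\ldots,x_k$ is increasing in both the $i$-th and $j$-th orders. Then $\sigma_j\sigma_i^{-1}\in H$ has an increasing subsequence of length $k$ with positions $\sigma_i(x_1),\ldots,\sigma_i(x_k)$ in $A_i$ and with values in $A_j$. Lemma~\ref{lem:cross} with $s=\max A_i$ gives $k\leq m-2$. By Lemma~\ref{lem:BH}, we have $n-1<27|S|\leq27(m-2)^3$, and the result follows.
\end{proof}

\section{Linear orders with short chains}\label{sec:orders}

Call $\gamma\in[1/3,1]$ \emph{admissible} if, for all $\e,C>0$ and all sufficiently large $N$, there is a list of $\lceil N^C\rceil$ orders on $I_N$, any two of which satisfy $L(\prec,\prec')\leq N^{\gamma+\e}$. Clearly $1$ is admissible. The goal of this section is the following result.

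\begin{theorem}\label{thm:orders}
The number $1/3$ is admissible.
\end{theorem}

We will show that if $\gamma$ is admissible, then so is $(1+3\gamma)/6$. The new orders live on a three-dimensional grid. We cut the grid into thin curved slabs and cut each slab into rows. The old orders are used to arrange the slabs and to arrange the points in a row, while the rows of a slab keep their natural order. Where slabs from two different orders cross, they pass through their rows in nearly opposite directions, and a chain can use only a few of those rows. The randomness of the slabs ensures that there are few places where they are close to tangent.

\subsection{Orders that work at every scale}

We first put the inductive hypothesis into the form we will use.

\begin{lemma}\label{lem:scales}
Let $\gamma$ be admissible and let $\e,C>0$. For all sufficiently large $q$, there is a list of $\lceil q^C\rceil$ orders on $I_q$ such that any two of them, $\lhd$ and $\lhd'$, have the following properties for every real $w\geq1$.
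\begin{enumerate}[label=(\alph*)]
\item A chain whose terms lie in an interval of length $w$ has at most $q^\e w^\gamma$ terms.
\item Let $(c_1,c_1'),\ldots,(c_k,c_k')$ be distinct pairs in $I_q\times I_q$, with the $c_i$ weakly increasing under $\lhd$ and the $c_i'$ weakly increasing under $\lhd'$. If all differences $c_i-c_i'$ lie in an interval of length $w$, then $k\leq q^{\gamma+\e}w^{1-\gamma}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements for $w>q$ follow from those for $w=q$ together with the bound $k\leq2q$, so assume $w\leq q$. Fix an integer $d>3/\e$ and let $B=\lceil q^{1/d}\rceil$. Take $\lceil B^{dC}\rceil$ orders on $I_B$, any two of which have $L\leq B^{\gamma+\e/3}$. Extend each of them lexicographically to $I_{B^e}$ for $0\leq e\leq d$, using base $B$ and comparing the most significant digit first. Our list consists of the orders on $I_{B^d}$, restricted to $I_q$.

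Fix two members of the list, and let $L_e$ be the value of $L$ for the corresponding orders on $I_{B^e}$. Split a chain in $I_{B^e}$ into two parts, according to whether adding the shift causes a carry from the last digit. In each part, the distinct strings of $e-1$ leading digits form a chain. For each such string, the last digits also form a chain. Hence $L_e\leq2L_{e-1}L_1$, and so
\[
L_e\leq2^dB^{d\e/3}B^{e\gamma}\qquad\text{for }0\leq e\leq d.
\]
Now let $e\geq 0$ be least with $B^e\geq w$, so that $e\leq d$ and $B^e\leq Bw$. Divide $I_{B^d}$ into blocks according to the value of $\lfloor x/B^e\rfloor$.

In (a), the terms of the chain meet at most two blocks, and so do the shifted terms. The chain therefore has at most $4L_e$ terms.

In (b), the difference $\lfloor c_i/B^e\rfloor-\lfloor c_i'/B^e\rfloor$ takes at most three values. For each value, the distinct block numbers $\lfloor c_i/B^e\rfloor$ form a chain in $I_{B^{d-e}}$. A given pair of blocks contains at most $2B^e$ of the pairs $(c_i,c_i')$, since both coordinates weakly increase. Thus $k\leq6B^eL_{d-e}$.

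These two bounds are $O(q^{\e/3+1/d}w^\gamma)$ and $O(q^{\gamma+\e/3+1/d}w^{1-\gamma})$, with constants depending only on $d$ and $\e$. The lemma follows since $1/d<\e/3$.
\end{proof}

\subsection{Profiles}

A \emph{profile} is a function $\kappa(u)=4u+\xi(u)$, where $\xi:\R\to[0,1]$ is $1$-Lipschitz. All difference quotients of a profile lie in $[3,5]$. Given a profile $\kappa$ and a point $v=(x,y,z)\in[0,1)^3$, define
\[
f_v(u)=xu^2+2yu+z\qquad\text{and}\qquad\psi_v(u)=f_v(u)-2\int_0^u\kappa .
\]
The function $\frac12\psi_v'(u)=y+ux-\kappa(u)$ has difference quotients in $[-5,-2]$ and has absolute value at most 1 at $u=0$. So $\psi_v$ attains its maximum $\Phi(v)$ at a unique point $s(v)$, and we have
\begin{equation}\label{eqn:s}
\kappa(s(v))=y+s(v)x,\qquad |s(v)|\leq\tfrac12,\qquad 0\leq\Phi(v)<2 .
\end{equation}
For the last inequality, note that $\psi_v(0)=z$ and that $|\psi_v'|\leq2$ between $0$ and $s(v)$.

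The construction in \cite{BBH2009} sorts points by what are essentially the quantities $f_v(j)\bmod p$, $y+jx$, and $x$, for a fixed integer $j$. We will sort by $\Phi(v)$, $s(v)$, and $x$, so that the parameter $j$ is in effect allowed to vary from point to point. The geometric input we need is the following.

\begin{lemma}\label{lem:two points}
Let $v,w\in[0,1)^3$ and let $Q=f_w-f_v$. There exist $u$ weakly between $s(v)$ and $s(w)$, and $\lambda\in[4,10]$, such that
\[
Q(u)=\Phi(w)-\Phi(v)\qquad\text{and}\qquad Q'(u)=\lambda\bigl(s(w)-s(v)\bigr).
\]
\end{lemma}

\begin{proof}
Since $Q=\psi_w-\psi_v$, the definition of $\Phi$ as a maximum gives
\[
Q(s(v))\leq\Phi(w)-\Phi(v)\leq Q(s(w)).
\]
The intermediate value theorem provides $u$. Let $x_v$ and $x_w$ be the first coordinates of $v$ and $w$. By Equation~(\ref{eqn:s}),
\[
\tfrac12Q'(u)=\kappa(s(w))-\kappa(s(v))-\bigl[(s(w)-u)x_w+(u-s(v))x_v\bigr].
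\]
The expression in brackets is $s(w)-s(v)$ times a number in $[0,1]$, and $\kappa(s(w))-\kappa(s(v))$ is $s(w)-s(v)$ times a number in $[3,5]$.
\end{proof}

For the rest of this section, $q$ is a large integer, $\delta=1/q$, and $\Theta$ is the set of those numbers $1,\frac12,\frac14,\ldots$ that are at least $\delta$. We next find many profiles whose differences are rarely close to a linear function. The proof uses a random series of tent functions, and the moment estimate is an elementary version of the local nondeterminism argument of Berman \cite{B1973}.

\begin{lemma}\label{lem:profiles}
Let $\e,C>0$. For all sufficiently large $q$, there is a list of $\lceil q^C\rceil$ profiles with the following property. For any two members $\kappa,\tl\kappa$, any $a,b\in\delta\Z\cap(-1,1)$, and any $\theta\in\Theta$, at most $q^\e$ multiples $u$ of $\theta/2$ in $[-1,1]$ satisfy
\begin{equation}\label{eqn:close}
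|\tl\kappa(u)-\kappa(u)-a-bu|\leq12\theta .
\end{equation}
\end{lemma}

\begin{proof}
Let $M=\lceil\log_2q\rceil+4$ and $h(u)=\max\{0,1-|u|\}$. Choose the profiles independently by setting
\[
\xi(u)=\frac1M\sum_{j=0}^{M-1}2^{-j}\sum_{n\in\Z}\omega_{j,n}\,h(2^ju-n),
\]
where the $\omega_{j,n}$ are independent and uniform on $[0,1]$. The inner sum linearly interpolates numbers in $[0,1]$ on a grid of spacing $2^{-j}$. Thus $\xi$ is $1$-Lipschitz and takes values in $[0,1]$.

Fix $\kappa,a,b,\theta$, and let $Z$ be the number of multiples of $\theta/2$ in $[-1,1]$ that satisfy (\ref{eqn:close}) for a random $\tl\kappa$. Consider $\nu$ such multiples $u_1<\cdots<u_\nu$, and put $\rho_1=2$ and $\rho_i=u_i-u_{i-1}$ for $i\geq2$. For each $i$, take the least $j\geq0$ with $2^{-j}\leq\rho_i/2$. Then $2^{-j}\geq\rho_i/4\geq\delta/8$, so $j\leq M-1$. Let $n$ be an integer nearest to $2^ju_i$, and call $\omega_{j,n}$ the $i$-th chosen variable. Its tent function is at least $1/2$ at $u_i$ and vanishes at distance $3\rho_i/4$ or more from $u_i$. So the $i$-th chosen variable has coefficient at least $\rho_i/(8M)$ in $\tl\kappa(u_i)$ and does not affect $\tl\kappa(u_1),\ldots,\tl\kappa(u_{i-1})$. In particular, the chosen variables are distinct.

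Condition on all other variables and reveal the chosen ones in order. The probability that (\ref{eqn:close}) holds at all of $u_1,\ldots,u_\nu$ is then at most $\prod_i192M\theta/\rho_i$. There are at most $5/\theta$ choices for $u_1$, and each later $\rho_i$ equals $k\theta/2$ for some $k\leq4q$. Summing over all choices gives
\[
\mathbb E\binom Z\nu\leq480M\Bigl(384M\sum_{k\leq4q}\frac1k\Bigr)^{\nu-1}\leq(480M^2)^\nu .
\]
Since $\binom Z\nu\geq(Z/\nu)^\nu$ when $Z\geq\nu$, Markov's inequality shows that for fixed $\nu$ and large $q$,
\[
\Pr(Z>q^\e)\leq(480\nu M^2q^{-\e})^\nu\leq q^{-\e\nu/2}.
\]
There are $O(q^{2C+3})$ choices of $a$, $b$, $\theta$, and the two members of the list. A union bound with $\nu>(4C+6)/\e$ completes the proof.
\end{proof}

\subsection{Improving the exponent}

\begin{proposition}\label{prop:step}
If $\gamma$ is admissible, then $(1+3\gamma)/6$ is admissible.
\end{proposition}

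\begin{proof}
Fix $\e,C>0$ and let $q$ be large. Implied constants do not depend on $q$. Take $\lceil q^C\rceil$ profiles from Lemma~\ref{lem:profiles}, and match them with different members of a list of orders on $I_{2q}$ from Lemma~\ref{lem:scales}.

Each matched pair $(\kappa,\lhd)$ defines an order on the grid $\Gamma=\{0,\delta,\ldots,1-\delta\}^3$ as follows. The \emph{slab}, \emph{row}, and \emph{depth} of $v=(x,y,z)\in\Gamma$ are the integers
\[
c(v)=\lfloor q\Phi(v)\rfloor\in I_{2q},\qquad r(v)=\lfloor qs(v)\rfloor,\qquad qx\in I_{2q}.
\]
We compare points first by slab using $\lhd$, then by row using the usual order, and then by depth using $\lhd$. Ties are broken arbitrarily. At most five points can be tied. Indeed, by Equation~(\ref{eqn:s}), the row and the depth leave at most five values of $y$. Once $x$ and $y$ are fixed, $\Phi(v)-z$ is fixed, so the slab determines $z$.

Consider two of these orders, coming from $(\kappa,\lhd)$ and $(\tl\kappa,\tl\lhd)$, and a nonempty chain with shift $t=(t_x,t_y,t_z)$. The coordinates of $t$ lie in $\delta\Z\cap(-1,1)$. For a term $v$ of the chain, we write $\tl\psi_v$, $\tl\Phi(v)$, $\tl s(v)$, $\tl c(v)$, and $\tl r(v)$ for the data of the point $v+t$ with respect to $\tl\kappa$. Define
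\[
g(u)=\tl\kappa(u)-\kappa(u)-t_y-t_xu\qquad\text{and}\qquad G(u)=2\int_0^ug-t_z .
\]
The function $g$ is $3$-Lipschitz, and $\psi_v-\tl\psi_v=G$ for every term $v$. Write $s=s(v)$ and $\tl s=\tl s(v)$. We have $\psi_v'(s)=0$ and $|\tl\psi_v'(u)|\leq10|u-\tl s|$ for all $u$, and therefore
\begin{equation}\label{eqn:tangent}
|g(s)|\leq5|s-\tl s|\qquad\text{and}\qquad0\leq G(s)-\bigl(\Phi(v)-\tl\Phi(v)\bigr)\leq5(s-\tl s)^2 .
\end{equation}

We now divide the terms into classes. Let $\theta_0=\min\Theta$, so $\delta\leq\theta_0<2\delta$. If $|s-\tl s|<\theta_0$, we give $v$ the sign $0$ and the scale $\theta=\theta_0$. Otherwise, we give $v$ the sign of $\tl s-s$ and the scale $\theta\in\Theta$ for which $\theta\leq|s-\tl s|<2\theta$. Two terms are in the same \emph{class} if they have the same sign, the same scale $\theta$, and values of $s$ in the same interval $J=[i\theta/2,(i+1)\theta/2)$ with $i\in\Z$.

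For a nonempty class, Equation~(\ref{eqn:tangent}) gives $|g|\leq10\theta$ at some point of $J$, and so
\begin{equation}\label{eqn:gJ}
|g|\leq12\theta\quad\text{throughout }J.
\end{equation}
Applying Lemma~\ref{lem:profiles} to the left endpoints of the intervals $J$, we see that there are $O(q^\e\log q)$ nonempty classes. Fix one of them. We bound its size in three steps.

\medskip\noindent\emph{Step 1: slabs.} By (\ref{eqn:gJ}), $G$ varies by at most $12\theta^2$ on $J$. By (\ref{eqn:tangent}), the values of $\Phi-\tl\Phi$ on the class then lie in an interval of length $32\theta^2$. So the values of $c-\tl c$ lie in an interval of length $32q\theta^2+2$. Along the chain, $c$ and $\tl c$ weakly increase under $\lhd$ and $\tl\lhd$, respectively. By Lemma~\ref{lem:scales}(b), the number of pairs $(c,\tl c)$ that occur in the class is
\begin{equation}\label{eqn:step1}
O\bigl(q^{\gamma+\e}(q\theta^2+1)^{1-\gamma}\bigr).
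\end{equation}

\noindent\emph{Step 2: rows.} Keep only the terms of the class with one given pair $(c,\tl c)$. We claim that the number of pairs $(r,\tl r)$ that occur is
\begin{equation}\label{eqn:step2}
O\bigl(\min\{q\theta,\,1/\theta\}\bigr).
\end{equation}
Both $r$ and $\tl r$ weakly increase along these terms, so it is enough to bound the range of each. The bound $O(q\theta)$ holds because $s$ and $\tl s$ lie within $2\theta$ of $J$ and $q\theta\geq1$. This proves the claim for sign $0$, where $q\theta<2$.

Suppose the sign is not $0$, and let $v$ precede $w$ among these terms. Put $\Delta=s(w)-s(v)$ and $\tl\Delta=\tl s(w)-\tl s(v)$. Since the rows weakly increase, $\Delta>-\delta$ and $\tl\Delta>-\delta$. Apply Lemma~\ref{lem:two points} to $v,w$ with the profile $\kappa$, and to $v+t,w+t$ with the profile $\tl\kappa$. The polynomial $Q=f_w-f_v$ is the same in both cases. Because the two terms have the same $c$ and the same $\tl c$, we obtain $u,\tl u$ and $\lambda,\tl\lambda\in[4,10]$ with
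\begin{equation}\label{eqn:Q}
|Q(u)|<\delta,\qquad|Q(\tl u)|<\delta,\qquad Q'(u)=\lambda\Delta,\qquad Q'(\tl u)=\tl\lambda\tl\Delta .
\end{equation}
Here $u\in J$, whereas $\tl s(v)$ and $\tl s(w)$ lie on the same side of $J$, at distance at least $\theta/2$ from it. Thus
\begin{equation}\label{eqn:apart}
|u-\tl u|\geq\theta/2 .
\end{equation}
Since $Q$ has degree at most two,
\[
Q(u)-Q(\tl u)=\tfrac12(u-\tl u)\bigl(Q'(u)+Q'(\tl u)\bigr).
\]
It follows that $\lambda\Delta+\tl\lambda\tl\Delta\leq8\delta/\theta$. Each of the two summands exceeds $-10\delta$, so $\Delta$ and $\tl\Delta$ are at most $5\delta/\theta$. Hence $r$ and $\tl r$ each take $O(1/\theta)$ values, which proves (\ref{eqn:step2}).

\medskip\noindent\emph{Step 3: depths.} Now keep only the terms of the class with given values of $c,\tl c,r,\tl r$. We claim that their depths lie in an interval of length $20/\theta$. For sign $0$, this is true because $q<2/\theta$. For the other signs, take $v$ and $w$ as in Step 2. This time $|\Delta|<\delta$ and $|\tl\Delta|<\delta$, so (\ref{eqn:Q}) gives
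\[
2|u-\tl u|\,|x_w-x_v|=|Q'(u)-Q'(\tl u)|\leq20\delta .
\]
By (\ref{eqn:apart}), we have $q|x_w-x_v|\leq20/\theta$, as claimed. The distinct depths form a chain for $\lhd$ and $\tl\lhd$ with shift $qt_x$, and each depth occurs at most five times. By Lemma~\ref{lem:scales}(a), the number of these terms is
\begin{equation}\label{eqn:step3}
O(q^\e\theta^{-\gamma}).
\end{equation}

The size of the class is bounded by the product of (\ref{eqn:step1}), (\ref{eqn:step2}), and (\ref{eqn:step3}). This product is
\[
O\bigl(q^{1+2\e}\theta^{1-3\gamma}\bigr)\quad\text{if }\theta\geq q^{-1/2},\qquad\text{and}\qquad O\bigl(q^{1+\gamma+2\e}\theta^{1-\gamma}\bigr)\quad\text{if }\theta\leq q^{-1/2}.
\]
Since $1/3\leq\gamma\leq1$, each expression is largest at $\theta=q^{-1/2}$, where both equal $O(q^{(1+3\gamma)/2+2\e})$. Summing over the classes, the whole chain has length $O(q^{(1+3\gamma)/2+4\e})$.

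Finally, identify $\Gamma$ with $I_{q^3}$ by $(x,y,z)\mapsto qx+q^2y+q^3z$. Depending on the two possible carries, an integer shift corresponds to at most four vector shifts. So any two of our $\lceil q^C\rceil$ orders on $I_{q^3}$ have $L=O(q^{(1+3\gamma)/2+4\e})$. Given a large $N$, take $q=\lceil N^{1/3}\rceil$ and restrict the orders to $I_N$. As $\e$ and $C$ were arbitrary, $(1+3\gamma)/6$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orders}]
The map $\gamma\mapsto(1+3\gamma)/6$ halves the distance from $\gamma$ to $1/3$. Starting from $\gamma=1$, Proposition~\ref{prop:step} gives admissible numbers arbitrarily close to $1/3$. By the definition of admissibility, $1/3$ is then admissible.
\end{proof}

\section{A lower bound on $\ell_m$}\label{sec:lower}

We now build a long cycle by ordering $\Z/N^d\Z$ so that residue classes form intervals, as in Example~\ref{ex:four}. By Remark~\ref{rem:blocks}, a power that preserves these intervals only has to be examined on one interval at a time.

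\begin{lemma}\label{lem:cycle}
Let $N\geq2$ and $d\geq1$. Suppose there is a list of $N^d$ orders on $I_N$, any two of which satisfy $L(\prec,\prec')\leq\Lambda$, where $\Lambda\geq1$. If $N(2\Lambda)^{d-1}\leq m-2$, then there is a cycle of length $N^d$ in $\S_{N^d}$ that powerfully avoids $\tau_m$.
\end{lemma}

\begin{proof}
Write the elements of $\Z/N^d\Z$ as $x=x_0+x_1N+\cdots+x_{d-1}N^{d-1}$ with digits $x_j\in I_N$. For $0\leq j\leq d$, call a residue class modulo $N^j$ a \emph{$j$-class}. There are at most $N^d$ classes with $j<d$, so we can assign to each such class $R$ its own member $\prec_R$ of the list.

To compare distinct elements $x$ and $x'$, let $j$ be least with $x_j\neq x_j'$, and let $R$ be the $j$-class containing both. Put $x$ before $x'$ if $x_j\prec_Rx_j'$. This is a linear order in which every class is an interval. With respect to this order, the map $\pi(x)=x+1$ is a cycle of length $N^d$.

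The identity avoids $\tau_m$, so consider $\pi^t$ with $0<t<N^d$. Let $N^i$ be the largest power of $N$ dividing $t$. Then $\pi^t$ maps each $i$-class to itself. By Remark~\ref{rem:blocks}, it suffices to show that an increasing subsequence of $\pi^t$ whose positions lie in one $i$-class has length at most $m-2$.

These positions meet at most $N$ of the $(i+1)$-classes. Suppose they meet a $j$-class $R$ with $i<j<d$. Since $N^j$ does not divide $t$, the class $R+t$ is different from $R$. For $x\in R$, the $j$-th digit of $x+t$ is $x_j+a$ or $x_j+a-N$, where $a\in I_N$ depends only on $R$ and $t$. So the distinct digits $x_j$ of our positions in $R$ split into two chains for $\prec_R$ and $\prec_{R+t}$. The positions therefore meet at most $2\Lambda$ of the $(j+1)$-classes inside $R$. As $d$-classes are single points, the subsequence has length at most $N(2\Lambda)^{d-1-i}\leq m-2$.
\end{proof}

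\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Theorem~\ref{thm:upper}, applied to the group generated by the permutation.

For the lower bound, fix $\e>0$ and an integer $d>1/\e$. By Theorem~\ref{thm:orders}, for all large $N$ we may apply Lemma~\ref{lem:cycle} with $\Lambda=N^{1/3+\e}$. Writing $n=N^d$, we have
\[
N(2\Lambda)^{d-1}\leq2^dn^{1/3+2\e}.
\]
Given a large $m$, let $N$ be the largest power of 2 for which the right-hand side is at most $m-2$. We obtain a cycle that powerfully avoids $\tau_m$ and whose length $n$ is a power of 2 with
\[
n\geq c_\e\,m^{3/(1+6\e)}
\]
for a constant $c_\e>0$. Since $\e$ is arbitrary, $\ell_m\geq m^{3-o(1)}$.
\end{proof}

\begin{remark}
When $0<t<N$, we have $i=0$ in the proof of Lemma~\ref{lem:cycle}, so the bound applies to every increasing subsequence of $\pi^t$. Hence for each fixed $D$ there is a cycle of length $k^{3-o(1)}$ whose first $D$ powers all avoid $12\cdots k$. The cubic exponent in the bound of B\'ona and Smith therefore cannot be lowered by constraining any fixed number of further powers.
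\end{remark}

\section{Arithmetic properties of $\Xi(\tau_m)$}\label{sec:xi}

In this section, we use Theorem~\ref{thm:main} to describe $\Xi(\tau_m)$ and to answer Question~\ref{ques:BD}. The cycles built above have highly composite lengths, so we first record what the usual first moment bound for increasing subsequences gives for arbitrary lengths.

\begin{lemma}\label{lem:random}
For all sufficiently large $m$, every positive integer $n\leq(m-1)^2/81$ belongs to $\Xi(\tau_m)$.
\end{lemma}

\begin{proof}
Any cycle in $\S_n$ works when $n<m$, so we may assume that $n$ is large. Order $\Z/n\Z$ uniformly at random and let $\pi(x)=x+1$. For $t\neq0$, the cycles of $\pi^t$ can be properly colored with three colors. This splits $\Z/n\Z$ into three sets $S$ with $S\cap(S+t)=\emptyset$. The orders induced on $S$ and $S+t$ are independent and uniform. With $k=\lceil3\sqrt n\rceil$, the probability that $\pi^t$ has an increasing subsequence of length $k$ with positions in $S$ is at most
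\[
\binom nk\frac1{k!}\leq\Bigl(\frac{e^2n}{k^2}\Bigr)^k\leq\Bigl(\frac{e^2}9\Bigr)^k .
\]
This is less than $1/(3n)$ for large $n$. So for some order, every increasing subsequence of every nonidentity power of $\pi$ has length at most $3(k-1)<9\sqrt n\leq m-1$.
\end{proof}

\begin{theorem}\label{thm:xi}
For each $m\geq3$, there is an integer $R_m$ such that $\Xi(\tau_m)=\Xi(\tau_m^{-1})$ is the set of positive divisors of $R_m$. The largest prime power dividing $R_m$ is at most $27(m-2)^3$ and equals $m^{3-o(1)}$. Furthermore,
\[
\bigl(\tfrac1{81}-o(1)\bigr)m^2\leq\log R_m\leq\bigl(27+o(1)\bigr)m^3 .
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, every element of $\Xi(\tau_m)$ divides $\operatorname{lcm}(1,2,\ldots,27(m-2)^3)$. The set $\Xi(\tau_m)$ is closed under taking divisors, as we see by passing to powers. It is also closed under least common multiples, since by Remark~\ref{rem:blocks} we may let two permutations act on consecutive intervals. Thus it consists of the divisors of its largest element $R_m$.

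The cycles in the proof of Theorem~\ref{thm:main} show that $R_m$ is divisible by a power of 2 of size $m^{3-o(1)}$. The bounds on $\log R_m$ follow from Lemma~\ref{lem:random} and the prime number theorem, in the form $\log\operatorname{lcm}(1,\ldots,k)\sim k$.
\end{proof}

Together with \cite[Theorem 1.5]{BD2020} and the trivial case $\Xi(21)=\{1\}$, this gives the following classification.

\begin{corollary}
Let $m\geq2$ and $\tau\in\S_m$. If $\tau$ is one of $12\cdots m$, $23\cdots m1$, and $m12\cdots(m-1)$, then $\Xi(\tau)$ is finite. Otherwise, $\Xi(\tau)$ contains every positive integer.
\end{corollary}

Burcroff and Defant also study the family $\mathcal G(\tau)$ of finite groups that are isomorphic to a group of $\tau$-avoiding permutations. They show in \cite[Corollary 1.1]{BD2020} that it contains all finite abelian groups whenever $\tau\in\S_m$ is sum indecomposable, $m\geq2$, and $\tau$ is not $\tau_m$ or $\tau_m^{-1}$. These exceptions are necessary for every $m$.

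\begin{corollary}
For $m\geq3$, every group in $\mathcal G(\tau_m)$ embeds in a direct power of $\S_{27(m-2)^3}$. A finite abelian group belongs to $\mathcal G(\tau_m)$ if and only if its exponent divides $R_m$.
\end{corollary}

\begin{proof}
The first statement follows from Theorem~\ref{thm:upper} by restricting to the orbits. Every element of a group of $\tau_m$-avoiding permutations powerfully avoids $\tau_m$, so its order divides $R_m$. Conversely, an abelian group whose exponent divides $R_m$ is a product of cyclic groups with orders in $\Xi(\tau_m)$, and these can act on consecutive intervals.
\end{proof}

The gap in our bounds on $\log R_m$ comes from cycles of prime length, to which Lemma~\ref{lem:cycle} with $d>1$ does not apply. We leave this as a question.

\begin{question}
Does $\Xi(\tau_m)$ contain every prime up to $m^{3-o(1)}$? If so, then $\log R_m=m^{3-o(1)}$.
\end{question}

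\end{document}
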